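\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\MD}{\mathsf{L}}
\newcommand{\dt}{\,\mathrm{d}}
\newcommand{\Pb}{\overline{\Pi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A Short Proof of Concentration for\\ Gibbs Measures with Estimated Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the loss in a Gibbs measure is estimated by simulation, pseudo-marginal algorithms sample a perturbed posterior. Frazier, Knoblauch, Jewson and Drovandi bounded its concentration rate through a PAC-Bayesian analysis on an extended space. We prove their theorem with one application of Jensen's inequality and one of Markov's. A posterior draw is paired with an independent draw from the prior restricted to good parameters, and the normalising constant cancels from their joint exponential moment. The proof needs no relative entropy, variational formula or separate estimate of the normalising constant. We also correct an exponent in the original statement, and give a direct proof that the same authors' zig-zag sampler is exact.
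\end{abstract}

\noindent\textbf{Keywords:} Generalised Bayes, Posterior concentration, Pseudo-marginal methods.

\section{Introduction}

Generalised Bayesian inference updates a prior with an exponentiated loss \citep{bissiri}. Many useful losses, including kernel scores and $\beta$-divergences, contain an integral against the model, which in practice is replaced by an average over $m$ simulations. A pseudo-marginal algorithm \citep{andrieu} built on this average has a stationary law that depends on $m$ as well as on the sample size $n$.

\citet{fkjd}, henceforth FKJD, quantified this dependence. Their main result, Theorem~1 of their paper, states that the stationary law concentrates at any rate slower than $\min\{m,m^\kappa,n\}^{-1/2}$ that the prior permits, where $m^{-\kappa}$ is the order of the bias of the estimated loss. Their Theorem~2 shows that a zig-zag sampler driven by unbiased gradient estimates removes the dependence on $m$.

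Our purpose is to give a simpler proof of the concentration theorem. The obstacle in results of this kind is the random normalising constant. We multiply by a second random quantity whose conditional mean is, up to a known factor, a part of that constant. The constant then drops out, and what remains is exactly the quantity that the hypotheses control.

Section~\ref{sec:setup} fixes notation and compares this argument with earlier ones. Section~\ref{sec:noisy} states the concentration theorem, Section~\ref{sec:zz} treats the sampler, and Section~\ref{sec:disc} concludes. Complete proofs are in the supplement.

\section{Motivation and Setup}\label{sec:setup}

Let $y=y_{1:n}\sim P_0$ be the data, with expectation $\E_0$. Let $\{P_\theta:\theta\in\Theta\}$, $\Theta\subseteq\mathbb{R}^d$, be a model, and let $\Pi$ be a prior with density $\pi$. All functions and kernels are taken to be jointly measurable.

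\subsection{Posterior Belief Distributions}

A data-dependent loss $\MD_n$ and a learning rate $\lambda>0$ define the Gibbs measure $\pi(\theta\mid\MD_n)\propto e^{-\lambda\MD_n(\theta)}\pi(\theta)$. Suppose that only a real-valued estimate $\MD_{m,n}(\theta,u)$ is available, computed from $y$ and from simulations $u=u_{1:m}\sim P_\theta$. The pseudo-marginal target is then
\begin{equation}\label{eq:target}
\Pb(B\mid\MD_{m,n})=\frac{\int_B w\dt\Pi}{\int_\Theta w\dt\Pi},
\qquad
w(\theta)=\E_{u\sim P_\theta}\,e^{-\lambda\MD_{m,n}(\theta,u)} .
\end{equation}
Both $w$ and $\Pb$ depend on $y$.

\subsection{Research Gap}\label{sec:gap}

FKJD analyse \eqref{eq:target} in five steps. They lift $\Pb$ to a Gibbs measure on pairs $(\theta,u)$ and establish the Donsker--Varadhan formula there. They use it once to change measure and again to identify the lifted posterior as a minimiser. They then marginalise, insert a trial measure and compute its relative entropy. We make two contributions.

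\begin{itemize}
\item[\textbf{C.1}] We replace these steps by the single inequality \eqref{eq:key} below, whose proof is the observation that $\int_A w\dt\Pi\le\int_\Theta w\dt\Pi$. This is the simplification we claim.
\item[\textbf{C.2}] So that both theorems of FKJD are covered, we prove exactness of their sampler without quoting an invariance theorem. The ingredients of this part are known; see Section~\ref{sec:previous}.
\end{itemize}

The variational route is the standard one for bounds in expectation; see \citet{zhang}, \citet{arc}, \citet{gm} and \citet{alquier}. It can be shortened by working directly with the logarithm of the normalising constant $Z$. Even then it has two halves, each with its own convexity argument: the posterior risk is bounded in terms of $-\E_0\log Z$, and $-\E_0\log Z$ is bounded in terms of prior mass. We arrive at an inequality of the same familiar form in one step, and $\log Z$ never appears.

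A second route bounds the numerator and denominator of the posterior separately \citep{bpy,sm}. It splits the sample space according to the size of the denominator, and controls the bad event with a second-moment condition that FKJD do not assume. More recently, \citet{mildner} obtained almost sure rates under different hypotheses and by considerably longer arguments. \citet{lu} bound the total variation distance between \eqref{eq:target} and $\pi(\theta\mid\MD_n)$, which is a different question.

The closest work concerns generalisation bounds for a single posterior draw \citep{catoni,rivasplata}. \citet[Theorem~3.1]{maurer} derives one without any variational formula, bounding $Z$ from below on a random sublevel set of the empirical loss. \citet[Theorem~3]{viallard} eliminate $Z$ by means of an independent draw from the prior, so that device should be credited to them. They combine two probability statements by a union bound to obtain a computable generalisation guarantee. Here the second draw is restricted to good parameters, carries its own simulations, and enters the \emph{same} exponential moment as the first. This is what reduces the concentration theorem to one inequality. Cancelling a normalising constant with an auxiliary draw is also a familiar idea in computation \citep{moller}.

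\section{Noisy MCMC with estimated losses}\label{sec:noisy}

Let $m=m(n)\to\infty$, fix $\kappa>0$, and put $r_{m,n}=\min\{m,m^\kappa,n\}$. The learning rate $\lambda=\lambda_n$ and the radius $\epsilon_n>0$ are deterministic.

\subsection{Maintained assumptions}

The following are Assumptions 2--4 of FKJD, in the form in which their proof uses them.

\begin{assumption}\label{a:prior}
The function $\MD=\E_0\MD_n:\Theta\to\mathbb{R}$ is minimised at $\theta_0$. The sets $\mathcal{A}_\epsilon=\{\theta:\MD(\theta)-\MD(\theta_0)\le\epsilon\}$, $\epsilon>0$, have positive prior mass, and $\Pi(\mathcal{A}_{\epsilon_n})\ge e^{-\lambda\epsilon_n}$.
\end{assumption}

\begin{assumption}\label{a:bias}
There is $\gamma:\Theta\to[0,\infty)$ such that
$\E_0\E_{u\sim P_\theta}\MD_{m,n}(\theta,u)\le\MD(\theta)+\gamma(\theta)m^{-\kappa}$ for all $\theta$. For some $\epsilon_*>0$ and $G<\infty$, we have $\gamma\le G$ on $\mathcal{A}_{\epsilon_*}$.
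\end{assumption}

\begin{assumption}\label{a:tail}
There are $\eta:\Theta\to[0,\infty)$ with $\tau:=\int e^{\eta}\dt\Pi<\infty$, and $g=g(m,n,\lambda)$ with $0\le g\le C\lambda^2/r_{m,n}$, such that
\[
\int_\Theta\E_0\E_{u\sim P_\theta}\,e^{-\lambda\{\MD_{m,n}(\theta,u)-\MD(\theta)\}}\,\Pi(\mathrm{d}\theta)\le\int_\Theta e^{g\eta}\dt\Pi .
\]
\end{assumption}

\subsection{Interpretation of the assumptions}\label{sec:reading}

An unbiased estimator has $\gamma=0$, and the implicit constant in the bias bound of FKJD is absorbed into $\gamma$. Three further points are implicit in their statement but used in their proof. Appendix~\ref{app:ex} shows that the theorem fails if any one of them is dropped.

\begin{enumerate}
\item[(a)] The $\lambda$ in the prior mass condition is the learning rate, and the condition is applied at $\epsilon_n$ (their Steps 1 and 4).
\item[(b)] The function $\gamma$ is bounded on a sublevel set of $\MD$ (their Step 3, which appeals to continuity). Continuity does give this when $\inf_{\|\theta-\theta_0\|>\delta}\MD(\theta)>\MD(\theta_0)$ for every $\delta>0$, because small sublevel sets then lie in small balls around $\theta_0$.
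\item[(c)] The constant in $\lambda\asymp r_{m,n}^{1/2}$ is chosen so that $g\le1$ (their Steps 1 and 5). It suffices that $\lambda^2\le r_{m,n}/C$.
\end{enumerate}

\subsection{Main Result}

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:prior}--\ref{a:tail} hold, with $\lambda\asymp r_{m,n}^{1/2}$, $g\le1$ and $\epsilon_nr_{m,n}^{1/2}\to\infty$. Then, for every $M>0$,
\begin{equation}\label{eq:main}
\E_0\Pb\big[\,|\MD(\theta)-\MD(\theta_0)|>M\epsilon_n\mid\MD_{m,n}\big]\le\frac{2+o(1)}{M},
\end{equation}
where the $o(1)$ term does not depend on $M$. If also $\|\theta-\theta_0\|\le\{\MD(\theta)-\MD(\theta_0)\}^\alpha$ on $\Theta$ for some $\alpha>0$, then
\begin{equation}\label{eq:param}
\E_0\Pb\big[\,\|\theta-\theta_0\|>(M\epsilon_n)^{\alpha}\mid\MD_{m,n}\big]\le\frac{2+o(1)}{M}.
\end{equation}
When $\alpha\ge1$, the bound \eqref{eq:param} also holds with radius $(M\epsilon_n)^{1/\alpha}$, for each fixed $M$.
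\end{theorem}

FKJD print the radius $(M\epsilon_n)^{1/\alpha}$ for all $\alpha>0$. That version is false for every $\alpha<1$ (Example~\ref{ex:alpha}), so Theorem~\ref{t:main} covers it exactly in the range where it is true. If their growth condition was meant to read $\MD(\theta)-\MD(\theta_0)\ge\|\theta-\theta_0\|^\alpha$, then their radius is correct for all $\alpha$, and the claim is \eqref{eq:param} with $1/\alpha$ in place of $\alpha$.

The proof, in Appendix~\ref{app:main}, rests on the following fact. If $\theta$ is drawn from $\Pb$, and independently $\theta'\sim\Pi(\cdot\mid A)$ and $u'\sim P_{\theta'}$, then
\begin{equation}\label{eq:key}
\E\exp\big[\lambda\{\MD(\theta)-\MD_{m,n}(\theta',u')\}\big]\le\frac{\tau}{\Pi(A)} .
\end{equation}

\subsection{Ramifications}

The proof gives a finite-sample bound: for all $0<\epsilon\le\epsilon_*$,
\begin{equation}\label{eq:finite}
\E_0\int\{\MD-\MD(\theta_0)\}\dt\Pb\;\le\;\epsilon+\frac{G}{m^\kappa}+\frac1\lambda\log\frac{\tau}{\Pi(\mathcal{A}_\epsilon)} .
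\end{equation}
It also shows why the assumptions are one-sided. Underestimating the loss can attract the posterior anywhere, and this is controlled globally through $\tau$. Overestimating it matters only at the comparison point $\theta'$, and only on average. For this reason no variance or upper-tail condition is needed.

\section{Zig-zag sampling with estimated losses}\label{sec:zz}

\subsection{The zig-zag sampler}

Let $\Theta=\mathbb{R}^d$, and let $\Psi=-\log\pi+\lambda\MD_n$ be continuously differentiable with $\int e^{-\Psi}<\infty$. Suppose that $b$ simulations $u=u_{1:b}$ give estimates $D_j(\theta,u)$ such that, for all $\theta$, $u$, $j$ and $\nu\in\{-1,1\}^d$,
\[
\E_{u\sim P_\theta}D_j(\theta,u)=\partial_j\Psi(\theta),
\qquad
\{\nu_jD_j(\theta,u)\}_+\le\Lambda_j(\theta,\nu).
\]
We take each $\Lambda_j$ to be bounded on bounded sets; the thinning lemma used by FKJD assumes continuous rates.

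In Algorithm~1 of FKJD, the position $\theta$ moves with velocity $\nu$, and a flip of $\nu_j$ is proposed at rate $\Lambda_j(\theta,\nu)$. At each proposal a fresh $u\sim P_\theta$ is drawn at the current position. The flip is accepted with probability $\{\nu_jD_j(\theta,u)\}_+/\Lambda_j(\theta,\nu)$.

\begin{theorem}\label{t:zz}
This process leaves invariant the product $\mu$ of $\pi(\theta\mid\MD_n)$ and the uniform law on $\{-1,1\}^d$.
\end{theorem}

\subsection{Relation to previous results}\label{sec:previous}

FKJD compute the averaged flip rates as in \citet[Theorem~4.1]{bfr}. They then invoke Theorem~2.2 of that paper, which is proved through the generator of the process. Appendix~\ref{app:zz} uses the same rates and observes that the density of a path is unchanged when time is reversed. Path densities for such processes, and the fact that reversal preserves volume, appear in \citet[Sections 3.2 and 3.6.2]{cps}.

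\section{Discussion}\label{sec:disc}

The concentration theorem follows from comparing the true loss of a posterior draw with the estimated loss of an independent good draw. The simulations need no separate treatment, because the average over $u'$ in \eqref{eq:key} is the same average that defines $w$. The proof of \eqref{eq:finite} uses neither the Euclidean structure of $\Theta$ nor independence among the observations or among the $m$ simulations. It therefore applies to other randomised loss estimators whenever the three assumptions can be verified.

\newpage
\appendix
\begin{center}
{\Large\bfseries Supplement}
\end{center}

\section{Proofs of Main Results}\label{app:main}

Subtracting $\MD(\theta_0)$ from every loss changes neither $\Pb$ nor the assumptions. We may therefore take $\MD(\theta_0)=0$, so that $\MD\ge0$.

\subsection{Lemma}

\begin{lemma}\label{l:two}
Suppose that $\E_0\int e^{\lambda\MD}w\dt\Pi\le\tau<\infty$. If $\Pi(A)>0$ and $\E_0\E_{u\sim P_\theta}\MD_{m,n}(\theta,u)\le c$ for all $\theta\in A$, then
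\[
\E_0\int\MD\dt\Pb\le c+\frac1\lambda\log\frac{\tau}{\Pi(A)} .
\]
\end{lemma}

\begin{proof}
Since $0<w\le e^{\lambda\MD}w$, the measure $\Pb$ is almost surely well defined. Given $y$, draw $\theta\sim\Pb$. Independently of $(y,\theta)$, draw $\theta'\sim\Pi(\cdot\mid A)$ and then $u'\sim P_{\theta'}$, and put $\ell=\MD_{m,n}(\theta',u')$. Given $y$, the variables $\theta$ and $\ell$ are independent, so
\[
\E\big[e^{\lambda\{\MD(\theta)-\ell\}}\mid y\big]
=\frac{\int_\Theta e^{\lambda\MD}w\dt\Pi}{\int_\Theta w\dt\Pi}\cdot\frac{\int_A w\dt\Pi}{\Pi(A)}
\le\frac{\int_\Theta e^{\lambda\MD}w\dt\Pi}{\Pi(A)} .
\]
Averaging over $y$ gives \eqref{eq:key}. In particular $\E e^{-\lambda\ell}<\infty$, so the negative part of $\ell$ is integrable, and Fubini's theorem gives $\E\ell\le c$. Jensen's inequality applied to \eqref{eq:key} now yields $\lambda\{\E\MD(\theta)-c\}\le\log\{\tau/\Pi(A)\}$.
\end{proof}

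\subsection{Main Result}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The left side of the inequality in Assumption~\ref{a:tail} equals $\E_0\int e^{\lambda\MD}w\dt\Pi$, and the right side is at most $\tau$ because $g\le1$. By Assumption~\ref{a:bias}, Lemma~\ref{l:two} applies with $A=\mathcal{A}_\epsilon$ and $c=\epsilon+Gm^{-\kappa}$ whenever $0<\epsilon\le\epsilon_*$. This proves \eqref{eq:finite}.

Take $\epsilon=\min\{\epsilon_n,\epsilon_*\}$. Then $\Pi(\mathcal{A}_\epsilon)\ge e^{-\lambda\epsilon_n}\Pi(\mathcal{A}_{\epsilon_*})$ by Assumption~\ref{a:prior}, and hence
\[
\E_0\int\MD\dt\Pb\le2\epsilon_n+\frac{G}{m^\kappa}+\frac1\lambda\log\frac{\tau}{\Pi(\mathcal{A}_{\epsilon_*})}
=2\epsilon_n+O(r_{m,n}^{-1/2})=\{2+o(1)\}\epsilon_n .
\]
Markov's inequality gives \eqref{eq:main}. Under the growth condition, $\|\theta-\theta_0\|>(M\epsilon_n)^\alpha$ implies $\MD(\theta)>M\epsilon_n$, which gives \eqref{eq:param}.

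Finally, if $\alpha\ge1$, then $\|\theta-\theta_0\|>(M\epsilon_n)^{1/\alpha}$ implies $\MD(\theta)>\min\{M\epsilon_n,1\}$. The threshold $M\epsilon_n$ is covered by \eqref{eq:main}. For the threshold $1$, we have $\E_0\Pb[\MD>1]\le\E_0\int\MD\dt\Pb\to0$, on letting $n\to\infty$ and then $\epsilon\to0$ in \eqref{eq:finite}.
\end{proof}

\section{Zig-zag results}\label{app:zz}

We use Poisson thinning \citep[Chapter~5]{kingman}: if the points of a Poisson process with rate $\Lambda(t)$ are kept independently with probabilities $p(t)$, the kept points form a Poisson process with rate $\Lambda(t)p(t)$.

\begin{proof}[Proof of Theorem~\ref{t:zz}]
Start the process from $\mu$, fix $T>0$, and write $x(t)$ for its position. On $[0,T]$ it stays within distance $T\sqrt d$ of $x(0)$. The proposal rates are bounded there, so almost surely there are finitely many proposals. By thinning along each straight segment, coordinate $j$ flips at rate
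\[
q_j(\theta,\nu_j)=\E_{u\sim P_\theta}\{\nu_jD_j(\theta,u)\}_+=\tfrac12\{a_j(\theta)+\nu_j\partial_j\Psi(\theta)\},
\]
where $a_j(\theta)=\E_{u\sim P_\theta}|D_j(\theta,u)|$.

A path is specified by $x(0)$, the initial velocity, the flip times $0<t_1<\dots<t_k<T$, and the flipped coordinates $j_1,\dots,j_k$. With respect to Lebesgue and counting measure on these variables, its density is a constant multiple of
\[
\exp\Big\{-\Psi(x(0))-\int_0^T\sum_jq_j\big(x(t),\dot x_j(t)\big)\dt t\Big\}\prod_{i=1}^kq_{j_i}\big(x(t_i),\dot x_{j_i}(t_i-)\big).
\]
Since $\sum_j\dot x_j\,\partial_j\Psi(x)$ is the time derivative of $\Psi(x(t))$, the exponent equals
\[
-\frac12\Big\{\Psi(x(0))+\Psi(x(T))+\int_0^T\sum_ja_j(x(t))\dt t\Big\},
\]
which is unchanged when $x(t)$ is replaced by $x(T-t)$. The product is also unchanged: the reversed path arrives at $x(t_i)$ with velocity $-\dot x(t_i+)$, whose $j_i$th coordinate is $\dot x_{j_i}(t_i-)$.

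Reversal preserves the reference measure too. It acts bijectively on the discrete variables and sends $t_i$ to $T-t_{k+1-i}$. With the discrete variables and times held fixed, $x(0)\mapsto x(T)$ is a translation. The reversed path therefore has the law of the original, so $(x(T),-\dot x(T))\sim\mu$. As $\mu$ is symmetric in the velocity, $(x(T),\dot x(T))\sim\mu$.
\end{proof}

\section{Supplementary Results}\label{app:ex}

These examples are not used in the proofs. They show that the corrected exponent and the conventions of Section~\ref{sec:reading} are needed. Throughout, $\theta_0=0$, $\MD_n=\MD$, $m=n$, $\kappa=1$, $\epsilon_n=(\log\lambda)/\lambda$, and $n$ is large, so that $e^{-\lambda\epsilon_n}=1/\lambda\le\epsilon_n$. In the first three examples $\lambda=\sqrt n$ and $\MD_{m,n}\ge\MD$, so Assumption~\ref{a:tail} holds with $\eta=0$ and $g=1$.

\begin{example}[The radius $(M\epsilon_n)^{1/\alpha}$ fails for $\alpha<1$]\label{ex:alpha}
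Let $\Pi$ be uniform on $\Theta=[0,1]$, and let $\MD_{m,n}=\MD=\theta^{1/\alpha}$. All hypotheses hold, since $\Pi(\mathcal{A}_{\epsilon_n})=\epsilon_n^\alpha\ge\epsilon_n$ and $\MD(\theta)^\alpha=\theta$. The interval $[0,\lambda^{-\alpha}]$ contributes at least $e^{-1}\lambda^{-\alpha}$ to the normalising constant. Hence, for every $M$,
\[
\Pb\big[\theta\le(M\epsilon_n)^{1/\alpha}\big]\le e\,\lambda^{\alpha-1/\alpha}(M\log\lambda)^{1/\alpha}\to0 .
\]
\end{example}

\begin{example}[Convention (a)]
Let $\Theta=[0,1]$, $\MD_{m,n}=\MD=\theta$ and $\Pi([0,\epsilon])=e^{1-1/\epsilon}$. For each $\epsilon$, the prior mass inequality holds with some constant in place of $\lambda$. The interval $[0,\lambda^{-1/2}]$ contributes at least $e^{1-2\sqrt\lambda}$ to the normalising constant, so for every $M$,
\[
\Pb[\MD\le M\epsilon_n]\le\exp\{2\sqrt\lambda-\lambda/(M\log\lambda)\}\to0 .
\]
\end{example}

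\begin{example}[Convention (b)]
Let $\Theta=[0,\infty)$, $\MD=\min\{\theta,1/\theta\}$ and $\MD_{m,n}=\MD+\theta^2/m$, and let the prior have density $\theta^{-2}$ on $[1,\infty)$. Then $\Pi(\mathcal{A}_{\epsilon_n})=\epsilon_n$, and $\gamma(\theta)=\theta^2$ is continuous but unbounded on every $\mathcal{A}_\epsilon$. On the support of the prior, $w(\theta)=\exp(-\lambda/\theta-\theta^2/\lambda)$. Bounding the normalising constant from below on $[\lambda^{2/3},2\lambda^{2/3}]$ gives, for every $M$,
\[
\Pb[\MD\le M\epsilon_n]\le2\lambda^{2/3}\exp\{5\lambda^{1/3}-\lambda/(M\log\lambda)^2\}\to0 .
\]
\end{example}

\begin{example}[Convention (c)]
Let $\Theta=[0,\infty)$, $\pi(\theta)=2e^{-2\theta}$, $\MD=\min\{\theta,1\}$ and $\MD_{m,n}=\MD+m^{-1}\sum_ju_j$, where the $u_j$ are independent $N(0,2\theta)$ variables. Take $\lambda=2\sqrt n$. The three assumptions hold with $\gamma=0$, $\eta(\theta)=\theta$ and $g=\lambda^2/n=4$. However, $w(\theta)\ge e^{4\theta-\lambda}$ is not integrable under the prior, so $\Pb$ does not exist.
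\end{example}

\end{document}
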